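# Broadcast Erasure Channel with Feedback and Side Information: A Tighter Outer Bound and the Capacity for Three Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $N$-receiver broadcast erasure channel with public feedback, in which every receiver initially knows a function of each message. We strengthen the outer bound of Papadopoulos and Georgiadis for all $N$ and all such functions. The improvement can be a factor $N/2$. For three receivers with arbitrary linear side information, we show that the new bound gives the capacity, over every finite field and for arbitrarily correlated erasures. The capacity is described by nine explicit inequalities, three of which are new, and it is attained by a linear algorithm. The result also covers messages requested by several receivers. It follows that the earlier bound is tight for three receivers with All-or-Nothing side information, and for two receivers with nonlinear, information-stable side information. An example shows that neither bound is always tight for three receivers with nonlinear side information.

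## I. Introduction

On a broadcast erasure channel with feedback, a symbol lost by its destination may be overheard by another receiver, and later coded transmissions can exploit this. Georgiadis and Tassiulas [3] found the capacity region for two receivers. Wang [4] and Gatzianas, Georgiadis and Tassiulas [5] gave an outer bound with one inequality for each ordering of the $N$ receivers, and proved it tight for $N=3$. Some configurations with common messages are solved in [6], [7].

Papadopoulos and Georgiadis [1] considered receivers that know arbitrary functions of the individual messages in advance. They extended the outer bound to this setting and showed that it is tight for two receivers with linear side information. They also asked whether it can be improved on channels with erasures. Their later paper [2] admits functions of several messages, again with tightness for two receivers. For three receivers, Ghorbel, Kobayashi and Yang [8] obtain the capacity when erasures are independent across receivers and each receiver independently stores a random subset of the packets. Wang [9] treats overheard uncoded packets when there is no feedback during delivery.

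Without erasures, the problem becomes index coding [10] or, for coded side information, computation broadcast. The linear case was solved for two receivers by Sun and Jafar [11] and for three by Yao and Jafar [12]. The converse in [12] goes beyond joint entropies by applying submodularity to intersections of the receivers' subspaces.

**Contributions of this work**

We prove an outer bound for $N$ receivers and arbitrary side information functions (Theorem 4). It implies the bound of [1] and couples inequalities that belong to different orderings. Our main result (Theorem 7 and Corollary 8) is the capacity for three receivers with any linear side information in the model of [1]. We then treat common messages and nonlinear side information (Section VI).

Several ingredients are borrowed. The comparison of erasure outputs in Lemmas 1 and 2 is the argument of [1], [8]. The use of intersections in the converse follows [12], and for an errorless channel our linear three-receiver formula is a special case of the result there. Tokens and basis exchange come from [4], [5], and coding along a directed cycle comes from [10]. The new elements are the coupled inequalities under erasures and feedback, and a transmission rule that meets them for every initial state covered by Theorem 7.

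## II. Notation, channel model and codes

**Notation**

Let $[N]=\{1,\dots,N\}$ and $U_{\mathcal I}=(U_i)_{i\in\mathcal I}$. For a permutation $\pi$ of $[N]$, put $\pi[m]=\{\pi_1,\dots,\pi_m\}$ and $\pi[0]=\emptyset$. Logarithms are to the base $q$, the size of the channel alphabet. A *common function* of $P$ and $P'$ is a random variable that is a function of each of them. When $N=3$, the letters $i,j,k$ denote the three receivers in some order.

**Channel model**

In slot $l$ the transmitter sends a symbol $X(l)$. It reaches a random set $Z(l)\subseteq[N]$ of receivers, and the others see an erasure. The sets $Z(l)$ are i.i.d. with an arbitrary distribution and are independent of the messages. Everyone learns $Z(l)$ at the end of the slot. We write
$$p_{\mathcal I}=\Pr\big(Z(l)\cap\mathcal I\neq\emptyset\big),$$
which is $1-\epsilon_{\mathcal I}$ in [1], and we assume $p_*=\min_i p_i>0$. The symbols $Y_i$ and $Z$ denote the outputs of receiver $i$ and the feedback over all $n$ slots.

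**Messages and side information**

Receiver $i$ requests $W_i$. The messages are independent and uniform, with $H(W_i)=O(n)$. Receiver $i$ knows $S_i^j=h_i^j(W_j)$ for each $j$, including $j=i$. The functions are public and may depend on $n$. We put $S_i=(S_i^j)_{j\in[N]}$ and $S_{\mathcal I}^j=(S_i^j)_{i\in\mathcal I}$.

**Channel codes and channel capacity**

The symbol $X(l)$ is a function of the messages and of $Z(1),\dots,Z(l-1)$. Receiver $i$ decodes from $(Y_i,Z,S_i)$. A problem, meaning a sequence of message sets and functions indexed by $n$, is *achievable* if there are codes of length $n$ whose error probability tends to zero. Suppose side information is specified for each rate vector, with $H(W_i)=\lceil nR_i\rceil$. The capacity region is then the closure of the set of achievable rate vectors.

Define
$$\Phi_\pi=\sum_{m=1}^N\frac{H\big(W_{\pi_m}\mid S^{\pi_m}_{\pi[m]}\big)}{p_{\pi[m]}}. \tag{1}$$
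The main theorem of [1] states that an achievable problem satisfies $\Phi_\pi\le n+o(n)$ for every $\pi$.

## III. Preliminaries

Let $D$ denote all the data held by the transmitter. The first two lemmas hold for every code of length $n$ and every distribution of $D$. All three lemmas are proved in the Appendix.

**Lemma 1.** *If $U$ is a function of $D$ and $\emptyset\ne\mathcal I\subseteq\mathcal J$, then*
$$n\ \ge\ \frac{H(Y_{\mathcal I}\mid U,Z)}{p_{\mathcal I}}\ \ge\ \frac{H(Y_{\mathcal J}\mid U,Z)}{p_{\mathcal J}}.$$

**Lemma 2.** *For any functions $U_1,\dots,U_N$ of $D$ and any permutation $\pi$,*
$$\sum_{m=1}^N\frac{I\big(Y_{\pi_m};U_{\pi_m}\mid U_{\pi[m-1]},Z\big)}{p_{\pi[m]}}\le n .$$

The next lemma concerns an observation $Q$ that lets a receiver holding $S$ decode $W$. It bounds what $Q$ reveals to two other parties, who hold $P$ and $P'$.

**Lemma 3.** *Let $S,P,P'$ be functions of $W$, and let $K$ be a common function of $P$ and $P'$. Let $Q$ be any random variable and put $\delta=H(W\mid Q,S)$. Then*
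$$I(Q;W\mid P)\ge H(W\mid S,P)-\delta, \tag{2}$$
*and*
$$\begin{aligned} I(Q;W\mid P)+I(Q;W\mid P')\ \ge\ & H(W\mid S,P)+H(W\mid S,P')\\ &+I(P;P'\mid S,K)-I(P;P'\mid K)-2\delta .\end{aligned} \tag{3}$$

## IV. Outer bound for $N$ receivers

**Theorem 4.** *If a problem is achievable, there are random variables $Q_1,\dots,Q_N$ with $H(W_i\mid Q_i,S_i^i)=o(n)$ such that, simultaneously for all permutations $\pi$,*
$$\sum_{m=1}^N\frac{I\big(Q_{\pi_m};W_{\pi_m}\mid S^{\pi_m}_{\pi[m-1]}\big)}{p_{\pi[m]}}\le n. \tag{4}$$

*Proof.* Put $S_i^{-}=(S_i^j)_{j\ne i}$, $Q_i=(Y_i,Z,S_i^-)$ and $U_i=(W_i,S_i)$. Fano's inequality gives $H(W_i\mid Q_i,S_i^i)=o(n)$.

Let $i\notin\mathcal I$. The tuple $(U_{\mathcal I},S_i^-,Z)$ consists of $S_{\mathcal I}^i$ and of variables that are jointly independent of $W_i$. Hence
$$\begin{aligned} I(Y_i;U_i\mid U_{\mathcal I},Z)&\ge I(Y_i;W_i\mid U_{\mathcal I},S_i^-,Z)\\ &=H(W_i\mid S^i_{\mathcal I})-H(W_i\mid Q_i,U_{\mathcal I})\\ &\ge I(Q_i;W_i\mid S^i_{\mathcal I}).\end{aligned}$$
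Lemma 2 now gives (4). ∎

Applying (2) to every term of (4) recovers the bound of [1]. The theorem says more because the same $Q_i$ must serve all permutations. The next corollary is an explicit consequence.

**Corollary 5.** *Suppose receiver $i$ is preceded by the set $\mathcal I$ in $\pi$ and by the set $\mathcal J$ in $\sigma$. Let $K$ be a common function of $S^i_{\mathcal I}$ and $S^i_{\mathcal J}$. Then an achievable problem satisfies*
$$p_{\mathcal I\cup\{i\}}(n-\Phi_\pi)+p_{\mathcal J\cup\{i\}}(n-\Phi_\sigma)\ \ge\ I(S^i_{\mathcal I};S^i_{\mathcal J}\mid S_i^i,K)-I(S^i_{\mathcal I};S^i_{\mathcal J}\mid K)-o(n).$$

*Proof.* Apply (2) to all terms of (4) except that of receiver $i$. This gives
$$p_{\mathcal I\cup\{i\}}(n-\Phi_\pi)\ge I(Q_i;W_i\mid S^i_{\mathcal I})-H(W_i\mid S_i^i,S^i_{\mathcal I})-o(n).$$
Add the corresponding inequality for $\sigma$ and use (3). ∎

**Example 6.** Let $W_i=(W_{i,j})_{j\ne i}$, where each part consists of $r$ symbols of $\mathbb F_q$. Receiver $j$ knows $W_{i,j}$, and receiver $i$ knows all differences $W_{i,j}-W_{i,j'}$. Then $\Phi_\pi=r/p_{\pi_1}$, so on an errorless channel the bound of [1] requires only $n\ge r-o(n)$.

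By Han's inequality [13], the average of $H(S^i_{\mathcal I}\mid Q_i)$ over the sets $\mathcal I\subseteq[N]\setminus\{i\}$ of size $a$ is at least $\frac{a}{N-1}H(W_i\mid Q_i)$. The parts of $W_i$ are independent, so the average of $I(Q_i;W_i\mid S^i_{\mathcal I})$ is at least $(1-\frac a{N-1})I(Q_i;W_i)$. Also $I(Q_i;W_i)\ge r-o(n)$ by (2). Averaging (4) over all permutations therefore yields
$$n\ge r\sum_{a=0}^{N-1}\Big(1-\frac a{N-1}\Big)-o(n)=\frac{Nr}{2}-o(n).$$

This is exact on the errorless channel. For each $i$, divide the $r$ positions into $N-1$ equal blocks indexed by $j\neq i$. For each pair $\{i,j\}$, send block $j$ of $W_{i,j}$ plus block $i$ of $W_{j,i}$. Thus Theorem 4 can improve on [1] by a factor $N/2$.

## V. Linear side information and achievability for three-receiver channel

**Linear side information**

Let $N=3$ and let the channel alphabet be $\mathbb F_q$. It is convenient to work in a more general model. The data $D$ is uniform in $\mathbb F_q^d$, with $d=O(n)$. We identify a vector $x$ with the symbol $\langle x,D\rangle$, and a subspace with the collection of its symbols. The entropy of a subspace is then its dimension.

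Receiver $i$ knows a subspace $A_i$ and must learn a subspace $B_i\supseteq A_i$. We write
$$C_{\mathcal L}=\bigcap_{i\in\mathcal L}B_i,\qquad \dim(U\mid U')=\dim(U+U')-\dim U'.$$
Since $A_i\subseteq B_i$, the modular law gives, for every subspace $U$,
$$\dim(B_i\mid A_i+U)=\dim\big(B_i\mid A_i+(B_i\cap U)\big). \tag{5}$$

Define
$$\Phi_{ijk}=\frac{\dim(B_i\mid A_i)}{p_i}+\frac{\dim(B_j\mid A_j+B_i)}{p_{ij}}+\frac{\dim(B_k\mid A_k+B_i+B_j)}{p_{123}},$$
$$\omega_i=\dim\big((A_i+C_{ij})\cap(A_i+C_{ik})\big)-\dim(A_i+C_{123}),$$
and
$$T^*=\max_{(i,j,k)}\max\left\{\Phi_{ijk},\ \frac{p_{ij}\Phi_{jik}+p_{ik}\Phi_{kij}+\omega_i}{p_{ij}+p_{ik}}\right\}. \tag{6}$$
The number $\omega_i$ counts symbols needed by receiver $i$ that can be sent in a form removable by $j$, or in another form removable by $k$, but in no form removable by both.

For achievability we use the condition
$$B_i\cap(B_j+B_k)\subseteq A_i+C_{ij}+C_{ik}\qquad\text{for } i=1,2,3. \tag{7}$$

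**Theorem 7.** *For every finite field and every erasure distribution with $p_*>0$, the following hold.*

1. *If the problem is achievable, then $T^*\le n+o(n)$.*
2. *If (7) holds and $\limsup T^*/n<1$, then the problem is achievable with linear codes.*

Condition (7) is automatic in the model of Section II. There, let $V_j$ be the space of linear functions of $W_j$, and let $A_i^j\subseteq V_j$ be the row space of the map $h_i^j$.

**Corollary 8.** *For three receivers with arbitrary linear side information $S_i^j=h_i^j(W_j)$, the capacity is described by the nine inequalities*
$$\Phi_{ijk}\le n,\qquad p_{ij}(n-\Phi_{jik})+p_{ik}(n-\Phi_{kij})\ge\omega_i ,$$
*where $\Phi$ is given by (1) and*
$$\omega_i=\dim\big((A_i^i+A_j^i)\cap(A_i^i+A_k^i)\big)-\dim\big(A_i^i+(A_j^i\cap A_k^i)\big). \tag{8}$$
*They are necessary up to $o(n)$. They are sufficient if they hold with $n$ replaced by $(1-\eta)n$ for some fixed $\eta>0$.*

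*Proof.* Take $A_i=\bigoplus_jA_i^j$ and $B_i=A_i+V_i$. All the subspaces involved split along $V_1\oplus V_2\oplus V_3$, so (7) can be checked in each component. In $V_i$, the space $B_i$ is the whole component, and therefore $B_i\cap(B_j+B_k)=C_{ij}+C_{ik}$. In the other components $B_i=A_i$. Hence (7) holds. The same splitting gives (8) and shows that the two definitions of $\Phi$ agree. ∎

*Proof of Theorem 7, part 1.* Put $Q_i=(Y_i,Z)$, so that $H(B_i\mid Q_i,A_i)=o(n)$. For any subspace $U$ we have $H(B_i\mid U)=H(B_i\mid B_i\cap U)$. Therefore, by (2) and (5),
$$I(Y_i;B_i\mid U,Z)\ \ge\ I(Q_i;B_i\mid B_i\cap U)\ \ge\ \dim(B_i\mid A_i+U)-o(n). \tag{9}$$

Lemma 2 with $U_i=B_i$ now gives $\Phi_\pi\le n+o(n)$ for each $\pi$. For the order $(j,i,k)$, use only the first inequality of (9) in the middle term. This gives
$$p_{ij}(n-\Phi_{jik})\ge I(Q_i;B_i\mid C_{ij})-H(B_i\mid A_i,C_{ij})-o(n).$$

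Add the same inequality with $j$ and $k$ exchanged. Apply (3) with $W=B_i$, $S=A_i$, $P=C_{ij}$, $P'=C_{ik}$ and $K=C_{123}$. The dimension formula for sums and intersections gives $I(P;P'\mid K)=0$ and $I(P;P'\mid S,K)=\omega_i$. Hence
$$p_{ij}(n-\Phi_{jik})+p_{ik}(n-\Phi_{kij})\ge\omega_i-o(n).$$
Together these bounds give $T^*\le n+o(n)$. ∎

The rest of this section proves part 2. During transmission, whenever receiver $i$ gets a symbol $x$, we add $x$ to both $A_i$ and $B_i$. Thus $A_i$ is always known to receiver $i$, and the receiver is finished when $A_i=B_i$. The spaces $C_{\mathcal L}$ can only grow.

We maintain for each receiver $i$ a list of vectors, called its *tokens*, with two properties.

- **(T1)** The tokens of $i$ form a basis of $B_i$ modulo $A_i$.
- **(T2)** Each token of $i$ has a label $\mathcal L$, with $i\in\mathcal L\subseteq[3]$, and lies in $C_{\mathcal L}$.

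The *load* of the order $(i,j,k)$ is
$$\Lambda_{ijk}=\frac{\#\{\text{tokens of }i\}}{p_i}+\frac{\#\{\text{tokens of }j\text{ whose label omits }i\}}{p_{ij}}+\frac{\#\{\text{tokens of }k\text{ labelled }\{k\}\}}{p_{123}}.$$

**Preprocessing**

Let a bar denote the image in $B_i/A_i$. The initial tokens of receiver $i$ are chosen as follows.

1. Take a basis of $\bar C_{123}$, with representatives in $C_{123}$ labelled $[3]$.
2. Extend it by $\omega_i$ classes to a basis of $\bar C_{ij}\cap\bar C_{ik}$. Represent $\omega_{i,j}$ of these classes in $C_{ij}$, with label $\{i,j\}$. Represent the other $\omega_{i,k}=\omega_i-\omega_{i,j}$ in $C_{ik}$, with label $\{i,k\}$.
3. Extend the resulting basis to one of $\bar C_{ij}$, using vectors of $C_{ij}$ labelled $\{i,j\}$. Separately, do the same for $\bar C_{ik}$. Together these vectors form a basis of $\bar C_{ij}+\bar C_{ik}$.
4. Complete to a basis of $B_i/A_i$, using the label $\{i\}$.

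By (5), the number of tokens of $i$ whose label omits $j$ is $\dim(B_i\mid A_i+B_j)+\omega_{i,k}$. By (5) and (7), the number labelled $\{i\}$ is $\dim(B_i\mid A_i+B_j+B_k)$. The initial loads are therefore
$$\Lambda_{jik}=\Phi_{jik}+\frac{\omega_{i,k}}{p_{ij}}. \tag{10}$$

Each load depends only on the split chosen for its middle receiver. By (6), the numbers $p_{ij}(T^*-\Phi_{jik})$ and $p_{ik}(T^*-\Phi_{kij})$ are nonnegative, and their sum is at least $\omega_i$. For each $i$, fix an order of $j,k$ and choose
$$\omega_{i,k}=\min\big\{\omega_i,\ \lfloor p_{ij}(T^*-\Phi_{jik})\rfloor\big\}.$$
Then $\omega_{i,j}\le p_{ik}(T^*-\Phi_{kij})+1$. So all six initial loads are at most $T^*+1/p_*$.

**Algorithm**

All choices below are made by fixed rules from the public feedback, so every receiver knows which vector is sent. Each update preserves (T2) and leaves the tokens of $i$ spanning $B_i$ modulo $A_i$. After each slot, redundant tokens are discarded to restore (T1). As soon as no receiver has more than one token, the algorithm passes to Phase 3.

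*Phase 1.* While some receiver $i$ has a token $v$ labelled $\{i\}$, send $v$. If $i$ gets it, delete it. Otherwise change its label to $\{i\}\cup Z(l)$.

*Phase 2.* Draw an *arc* $j\to k$ whenever $j$ has a token labelled $\{j,k\}$. In each slot, apply the first of the following rules that is applicable.

**Rule A.** *There is an arc $j\to k$ such that $k$ is finished or has a token whose label contains $j$.* Perform the group step below with $\mathcal G=\{j,k\}$.

**Rule B.** *There is no arc.* Perform the group step with $\mathcal G=[3]$.

*Group step.* For each unfinished $m\in\mathcal G$, let $\mathcal L_m$ be the smallest label containing $\mathcal G$ that occurs among the tokens of $m$. Let $E_m$ be the span of $A_m$ and the tokens of $m$ with other labels. Send a vector
$$x\in C_{\mathcal G}\setminus\bigcup_m E_m .$$
The expansion of $x$ in the tokens of $m$, modulo $A_m$, involves some token $v_m$ labelled $\mathcal L_m$. Update as follows.

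- If $m$ gets $x$, delete $v_m$.
- If $m$ misses $x$, $\mathcal L_m$ is the pair $\mathcal G$, and the third receiver gets $x$, replace $v_m$ by $x$ with label $[3]$.

**Rule C.** *Neither rule applies.* By Observation 2 below, the receivers can be renamed so that the arcs are exactly $1\to2\to3\to1$. Take a token $u$ of receiver 1 labelled $\{1,2\}$ and a token $v$ of receiver 2 labelled $\{2,3\}$. There are two cases.

If $u\notin A_2$, send $u$.

- If receiver 1 gets it, delete $u$. Otherwise, if receiver 3 gets it, relabel $u$ as $[3]$.
- If receiver 2 gets it, delete a token of receiver 2 that occurs in the expansion of $u$.

If $u\in A_2$, send $x=u+v$.

- If receiver 2 gets $x$, then $v\in A_2$. Delete $v$ from its list.
- If receiver 1 gets $x$, then $v=x-u\in C_{123}$ and $u\equiv-v$ modulo $A_1$. Replace receiver 1's token $u$ by $v$, with label $[3]$. Relabel receiver 2's token $v$ as $[3]$, unless it was deleted.
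- If receiver 3 gets $x$ and receiver 1 does not, then $u=x-v\in C_{123}$. Relabel $u$ as $[3]$.

*Phase 3.* Repeat each of the at most three remaining tokens until its receiver gets it.

**Observations**

1. *The vector $x$ in the group step exists.* The tokens of $m$ labelled $\mathcal L_m$ lie in $C_{\mathcal G}$ and are independent modulo $E_m$. So the codimension of $E_m\cap C_{\mathcal G}$ in $C_{\mathcal G}$ is at least their number. Two proper subspaces leave at least a quarter of a finite vector space uncovered, which settles Rule A. Under Rule B some receiver has at least two tokens, all labelled $[3]$. Its subspace contains at most a quarter of the vectors, including zero, so it cannot cover what the other two leave.

2. *Under Rule C the arcs form a directed triangle.* There is an arc $j\to k$. Since Rule A fails, $k$ is unfinished and all its tokens are labelled $\{k,i\}$. Apply the same reasoning to the arc $k\to i$ and then to $i\to j$. All tokens of $i$ are labelled $\{i,j\}$, and all tokens of $j$ are labelled $\{j,k\}$.

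3. *No count in a load ever increases, and no arc appears during Phase 2.* Tokens are only deleted or given larger labels, and in Phase 2 the new label is always $[3]$.

**Performance of the Algorithm**

Say that a slot *serves* $i$ if the number of tokens of $i$ drops whenever $i$ gets the symbol. Say that it *clears* the arc $j\to k$ if the number of tokens of $j$ labelled $\{j,k\}$ drops whenever $j$ or the third receiver $i$ gets the symbol.

**Lemma 9.** *Consider a slot of Phase 2 and an unfinished receiver $i$. Either the slot serves $i$, or there is at least one arc between $j$ and $k$ and the slot clears every such arc.*

*Proof.* A group step serves every unfinished member of $\mathcal G$. This covers Rule B. Under Rule A there is an arc inside $\mathcal G$. The smallest label is selected, so every arc inside $\mathcal G$ is cleared.

Under Rule C each pair of receivers carries exactly one arc. The first case serves receivers 1 and 2 and clears $1\to2$. The second case serves receiver 2 and clears both $2\to3$ and $1\to2$. ∎

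**Proposition 10.** *Start from any tokens satisfying (T1) and (T2) whose six loads are at most $\Lambda$. Let $\tau$ be the total length of Phases 1 and 2. Then for every integer $t>\Lambda$,*
$$\Pr(\tau>t)\le 6\exp\!\left(-\frac{2p_*^2\,(t-\Lambda)^2}{t}\right).$$

*Proof.* Call slot $l$ *efficient* for $\pi$ if there is a set $\mathcal J=\pi[m]$, determined before the slot, such that $\Lambda_\pi$ drops by at least $1/p_{\mathcal J}$ whenever $Z(l)\cap\mathcal J\ne\emptyset$. We use three kinds of efficient slots.

- A slot of Phase 1 is efficient for every $\pi$. Take $m$ to be the position in $\pi$ of the token's owner.
- A slot that serves $i$ is efficient for both orders that start with $i$, with $\mathcal J=\{i\}$.
- A slot that clears $j\to k$ is efficient for $(i,j,k)$, with $\mathcal J=\{i,j\}$.

In a slot efficient for $\pi$, put
$$\Delta_\pi(l)=\frac{\mathbf 1\{Z(l)\cap\mathcal J\neq\emptyset\}}{p_{\mathcal J}}.$$
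In all other slots, including those after $\tau$, put $\Delta_\pi(l)=1$. Each $\Delta_\pi(l)$ lies in $[0,1/p_*]$ and has conditional mean 1 given the past.

Suppose $\tau>t$. Then some receiver $i$ is unfinished throughout the first $t$ slots. By Observation 3, one of the two possible arcs between the other receivers lasts at least as long as the other in Phase 2. Name those receivers so that $j\to k$ is present whenever $k\to j$ is.

By Lemma 9, all of the first $t$ slots are then efficient for $\pi=(i,j,k)$. Loads are nonnegative, so
$$\sum_{l\le t}\Delta_\pi(l)\le\Lambda .$$
For each fixed $\pi$, the Azuma–Hoeffding inequality bounds the probability of this event by $\exp(-2p_*^2(t-\Lambda)^2/t)$. A union bound over the six orders completes the proof. ∎

*Proof of Theorem 7, part 2.* Choose $\eta>0$ with $T^*\le(1-2\eta)n$ for large $n$. After preprocessing, Proposition 10 applies with $\Lambda=T^*+1/p_*$. Hence $\tau\le(1-\eta)n$ with probability tending to one. Phase 3 has mean length at most $3/p_*$. So with probability tending to one, the algorithm ends within $n$ slots. At that point $A_i=B_i$ for every $i$, and all receivers decode correctly. ∎

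## VI. Related results

### A. All-or-Nothing side information and common messages

The number $\omega_i$ in (8) vanishes if $A_i^i=0$. It also vanishes if the three spaces $A_1^i,A_2^i,A_3^i$ are spanned by coordinate vectors. When all $\omega_i$ vanish, $T^*=\max_\pi\Phi_\pi$, which gives the following.

**Corollary 11.** *For three receivers with linear side information, the bound of [1] is tight if no receiver has information about its own message, or if all side information consists of uncoded symbols. In particular, let each receiver know all or nothing of each other message. Then the capacity region is the set of $\boldsymbol R\ge\boldsymbol 0$ such that*
$$\sum_{m=1}^3\frac{R_{\pi_m}\,\mathbf 1\{\text{no receiver in }\pi[m-1]\text{ knows }W_{\pi_m}\}}{p_{\pi[m]}}\le1\qquad\text{for all }\pi .$$

In general, $\omega_i\le\dim(B_i\mid A_i)\le p_i\Phi_{ijk}$ and $p_{ij}+p_{ik}\ge 2p_i$. Hence $T^*\le\frac32\max_\pi\Phi_\pi$, and Example 6 shows that the factor $3/2$ is attained.

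The proof of (7) in Corollary 8 uses only that, in the component of each message, $B_i$ is either the whole component or equal to $A_i$. This remains true when a message is requested by several receivers. Theorem 7 therefore also gives the three-receiver capacity with an independent message for each of the seven nonempty sets of receivers, and with arbitrary linear side information about each message.

### B. Nonlinear side information

We return to the model of Section II, with $N=3$ and alphabet $\mathbb F_q$. For each $i$, fix a common function $K^i$ of $S_j^i$ and $S_k^i$, possibly constant.

Call the side information *stable* if, for each $i$ and each subfamily $U$ of $(K^i,S_1^i,S_2^i,S_3^i)$,
$$\tfrac1n\big(-\log P_U(U)-H(U)\big)\to0\quad\text{in probability}.$$
This holds, for example, when the messages are i.i.d. strings and all functions act letter by letter. Define $T^*$ by (1) and (6), with
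$$\omega_i=I(S_j^i;S_k^i\mid S_i^i,K^i).$$

**Theorem 12.** *If the side information is stable and $\limsup T^*/n<1$, the problem is achievable. Conversely, suppose that for each $i$ either $\omega_i=o(n)$ or $I(S_j^i;S_k^i\mid K^i)=o(n)$. Then every achievable problem satisfies $T^*\le n+o(n)$.*

*Proof.* The converse follows from $\Phi_\pi\le n+o(n)$ and Corollary 5, applied to the orders $(j,i,k)$ and $(k,i,j)$.

For achievability, fix $\eta>0$ and a receiver $i$. Write $S=S_i^i$, $P=S_j^i$, $P'=S_k^i$ and $K=K^i$. Split $\omega_i=\omega_{i,j}+\omega_{i,k}$ as in the preprocessing. Form four independent uniformly random hashes, with each length below increased by $\eta n$ and rounded up.

| Variable hashed | Length | Label |
|---|---|---|
| $K$ | $H(K\mid S)$ | $[3]$ |
| $P$ | $H(P\mid S,P')+\omega_{i,j}$ | $\{i,j\}$ |
| $P'$ | $H(P'\mid S,P)+\omega_{i,k}$ | $\{i,k\}$ |
| $W_i$ | $H(W_i\mid S,P,P')$ | $\{i\}$ |

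The two middle lengths add up to $H(P,P'\mid S,K)$.

From $S$ and the hashes, receiver $i$ recovers $K$, then $(P,P')$, then $W_i$, by the Slepian–Wolf argument [14]. Call a value of $W_i$ typical if all the self-informations in the definition of stability are within $\eta n/3$ of their means. Suppose $U'$ is one of these subfamilies or $W_i$ itself, and $U$ is a subfamily determined by $U'$. A typical value of $U$ is compatible with at most $q^{H(U'\mid U)+2\eta n/3}$ typical values of $U'$. The error events are a wrong $K$, a wrong $P$ only, a wrong $P'$ only, both wrong, and a wrong $W_i$. For typical $W_i$, each has probability at most $q^{-\eta n/3}$. We may therefore fix hashes for which the decoding error tends to zero.

Now treat the hash symbols of all three messages as the coordinates of $D$. Let $A_m$ be spanned by the symbols of other receivers whose label contains $m$. Receiver $m$ can compute these from its side information. Let $B_m$ be spanned by $A_m$ and the symbols of $m$, and take the latter as its tokens. Then (T1) and (T2) hold.

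By the chain rule, the loads are given by (10) up to $O(\eta n+1)$. The algorithm is correct for every value of $D$, and its duration depends only on the erasures. Proposition 10, with $\eta$ small, completes the proof. ∎

**Corollary 13.** *For two receivers, the bound of [1] is tight for all stable side information, linear or not.*

*Proof.* Add a third receiver with no message, no side information, and the same erasures as receiver 1. Take every $K^i$ constant, so that every $\omega_i$ is zero. The largest of the six numbers $\Phi_\pi$ equals the larger of the two numbers for the original channel. ∎

For three receivers, the next example shows that $T^*$ need not be the exact threshold when nonlinear side information is unrestricted. It rests on the gap between mutual information and Wyner's common information [15].

**Example 14.** Let the channel be binary and errorless, and let $X$ be the transmitted word. Let $W_1=(P,P')$ consist of $r$ independent letters, each uniform on the eight pairs $(s,s')\in\mathbb Z_4^2$ with $s'-s\in\{0,1\}$. Let $W_2=(F_2,G_2)$ and $W_3=(F_3,G_3)$, where each part has $r$ bits.

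Receiver 1 knows $(W_2,W_3)$, receiver 2 knows $(P,G_3)$, and receiver 3 knows $(P',G_2)$. Every $\Phi_\pi$ equals $3r$, and (4) holds with $n=3r$ and $Q_i=W_i$.

Suppose that $n=(3+\gamma)r$ is achievable. Put $G=(G_2,G_3)$ and $U=(X,G)$. Fano's inequality gives, up to $o(r)$,
$$H(X\mid P,F_2,G)\le(1+\gamma)r,\qquad H(X\mid P',F_3,G)\le(1+\gamma)r,$$
$$H(X\mid G)\ge3r,\qquad H(X\mid W_1,G)\ge2r .$$
The last inequality implies $H(W_1\mid U)\ge(2-\gamma)r-o(r)$. Since $I(P;P')=r$, the first three imply
$$\begin{aligned} I(P;P'\mid U)&\le I(P,F_2;P',F_3\mid X,G)\\ &\le r+H(X\mid P,F_2,G)+H(X\mid P',F_3,G)-H(X\mid G)\\ &\le 2\gamma r+o(r).\end{aligned}$$

A product distribution supported on the eight pairs has at most two atoms. By compactness, there is a constant $c>0$ such that every distribution on these pairs satisfies $H(s,s')\le\frac32+c\,I(s;s')$. Apply this to each letter of $W_1$, conditioned on $U$ and the earlier letters, and sum. By the chain rule, the conditional mutual informations add up to at most $I(P;P'\mid U)$. Therefore
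$$H(W_1\mid U)\le\tfrac32r+c\,I(P;P'\mid U).$$
This forces $\gamma\ge1/(2+4c)$, so neither Theorem 4 nor the bound of [1] is tight here.

The side information is stable, and with constant $K^i$ we have $T^*=3.5r$. However, Corollary 5 loses the term $I(P;P')=r$ and does not give the matching converse. We do not determine the exact threshold in this example.

## VII. Conclusion

We strengthened the outer bound of [1] for every number of receivers. For three receivers we determined the capacity for all linear side information in the model of [1], including messages with several destinations. The earlier bound must be supplemented by three inequalities, and these are needed only when a receiver holds coded information about its own message.

Two cases remain open for three receivers. The first is nonlinear side information outside the hypotheses of Theorem 12. The second is linear side information that mixes different messages and violates (7). There our inequalities remain necessary, but the errorless solution [12] already contains further ones. We make no general tightness claim for four or more receivers.

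## Appendix: Proofs of the lemmas in Section III

*Proof of Lemma 1.* A superscript $l-1$ denotes the first $l-1$ slots. The variables $U$, $X(l)$ and $Y_{\mathcal I}^{l-1}$ are functions of $(D,Z^{l-1})$, which is independent of $(Z(l),\dots,Z(n))$. Given $Z(l)$, the output $Y_{\mathcal I}(l)$ is equivalent to $X(l)$ if $Z(l)$ meets $\mathcal I$, and is constant otherwise. The chain rule therefore gives
$$H(Y_{\mathcal I}\mid U,Z)=p_{\mathcal I}\sum_{l=1}^nH\big(X(l)\mid Y_{\mathcal I}^{l-1},U,Z^{l-1}\big).$$
Each summand is at most 1 and does not increase when $\mathcal I$ is enlarged. ∎

*Proof of Lemma 2.* Take $\pi$ to be the identity. Put
$$\Gamma_m=\frac{H(Y_{[m]}\mid U_{[m-1]},Z)}{p_{[m]}}\quad(1\le m\le N),\qquad \Gamma_{N+1}=0 .$$
By Lemma 1, $\Gamma_1\le n$, and
$$\Gamma_m=\frac{I(Y_{[m]};U_m\mid U_{[m-1]},Z)+H(Y_{[m]}\mid U_{[m]},Z)}{p_{[m]}}\ \ge\ \frac{I(Y_m;U_m\mid U_{[m-1]},Z)}{p_{[m]}}+\Gamma_{m+1}.$$
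Summing over $m$ proves the claim. ∎

*Proof of Lemma 3.* Since $S$ is a function of $W$,
$$I(Q;W\mid P)\ge I(Q;W\mid S,P)\ge H(W\mid S,P)-\delta ,$$
which is (2).

Since $K$ is a function of each of $P$ and $P'$, and these are functions of $W$, every random variable $U$ satisfies
$$H(W\mid P,U)+H(W\mid P',U)=H(W\mid K,U)+H(W\mid P,P',U)-I(P;P'\mid K,U). \tag{11}$$
Subtract (11) with $U=Q$ from (11) with $U$ constant, and drop the nonnegative term $I(P;P'\mid K,Q)$. This gives
$$I(Q;W\mid P)+I(Q;W\mid P')\ge I(Q;W\mid K)+I(Q;W\mid P,P')-I(P;P'\mid K).$$
By (2), the first two terms on the right add up to at least
$$H(W\mid S,K)+H(W\mid S,P,P')-2\delta .$$
By (11) with $U=S$, this equals $H(W\mid S,P)+H(W\mid S,P')+I(P;P'\mid S,K)-2\delta$. This proves (3). ∎
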